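\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}
\newcommand{\e}{\epsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}
\title{\textsc{All dispersive deformations of the Novikov pencil of Stäckel type}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this article we determine all dispersive deformations of the pencil of $n+1$ Dubrovin-Novikov operators generated by the $n$-dimensional Novikov algebras of Stäckel type. To an arbitrary smooth function $\psi$ of the spectral parameter we attach $n+1$ operators, given to all orders in the dispersion parameter by a residue formula. We prove that they are local, Poisson and pairwise compatible, and that on a domain of separation coordinates every deformation of the pencil is Miura equivalent to exactly one such family. Central extensions correspond precisely to polynomials $\psi$ of degree at most $n$. Polynomials of higher degree give new deformations with polynomial coefficients. Each deformation carries an explicit $(n+1)$-Hamiltonian hierarchy.
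\end{abstract}

\bigskip
{\small\noindent\textbf{Keywords:} Novikov algebras, Stäckel metrics, dispersive deformations, central invariants, multi-Hamiltonian hierarchies}

\section{Introduction}

In this article we construct and classify the dispersive deformations of the Poisson pencil associated with Novikov algebras of Stäckel type. The central extensions of this pencil depend on $n+1$ constants. We show that its deformations depend on $n$ arbitrary functions of one variable, and we give a formula for each of them.

The link between Novikov algebras, first-order Poisson operators and their central extensions goes back to Balinskii and Novikov \cite{BN}. In \cite{BMS}, Błaszak, Marciniak and Szablikowski introduced the pencil of Novikov algebras of Stäckel type. Their main theorem is a sufficient condition for a simultaneous central extension of its $n+1$ Poisson operators. The extended operators are labelled by a polynomial $\psi$ of degree at most $n$, and they are those of the coupled KdV and Harry Dym hierarchies of Antonowicz and Fordy \cite{AF1,AF2}. Ferapontov and Pavlov \cite{FP} studied the dispersionless pencil and raised the question of its dispersive perturbations. Bolsinov, Konyaev and Matveev \cite{BKM3} answered it for perturbations by nondegenerate third-order Darboux-Poisson operators. The integrable systems that they derive from this pencil are again labelled by a polynomial of degree at most $n$ \cite{BKM4,BKM26}.

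For \emph{two} operators there is a general theory. Deformations of a semisimple pair are distinguished by $n$ functions of one variable, the central invariants \cite{LZ1,DLZ}; for the Antonowicz-Fordy operators these were studied in \cite{CLZ}. All values of the invariants occur \cite{LZ2,CPS}. This existence theorem rests on the vanishing of cohomology groups, so it supplies no formula, and it says nothing about a third operator. Even for $n=1$, the explicit results known to us for a general central invariant are of finite order, such as the eighth-order computation in \cite{AL}.

Here we treat all $n+1$ operators together, with no restriction on the order or form of the dispersive terms. We replace the polynomial $\psi$ by an arbitrary smooth function, construct the corresponding deformation to all orders, and prove that there are no others. In particular, every deformation of the first two operators extends uniquely to the whole pencil. We also show that the sufficient condition of \cite{BMS} is necessary.

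Two ingredients are borrowed. For entire $\psi$, our equation \eqref{W} is a second-order differential constraint of the universal hierarchy of Martínez Alonso and Shabat \cite[Section 2.4]{MS}, who showed that it is compatible with the flows \eqref{flows}. The two-forms \eqref{Om} are modelled on the residue formulas of Krichever and Phong \cite{KP} and on the symplectic form of Virasoro coadjoint orbits \cite{AS}. What is new, to our knowledge, is the solution of the constraint in terms of $n$ fields for arbitrary $\psi$, the $n+1$ local Poisson operators on the resulting phase space, and the completeness of this family. All series in the dispersion parameter are formal, and the classification concerns the region where the separation coordinates are real and distinct.

Section \ref{S2} recalls the pencil, settles its central extensions and states the results that we quote. Section \ref{S3} introduces the residue forms. Section \ref{S4} contains the construction (Theorem \ref{T1}) and our main result, the classification (Theorem \ref{T2}). Section \ref{S5} presents the hierarchies. The longer proofs are collected in the Appendix.

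\section{The Stäckel pencil, its central extensions and its deformations}\label{S2}

For $m=0,\ldots,n$ put $s_m^{ij}=1$ if $i,j\leqslant n-m$, $s_m^{ij}=-1$ if $i,j>n-m$, and $s_m^{ij}=0$ otherwise. The Novikov algebra of Stäckel type $\cA^m$, and the symmetric form attached to a polynomial $\psi(z)=\psi_0z^n+\cdots+\psi_n$, are
\[
e^i\circ_m e^j=s_m^{ij}\,e^{i+j+m-n-1},\qquad
Z_m(\psi)^{ij}=s_m^{ij}\,\psi_{i+j+m-n-1},\qquad i,j=1,\ldots,n,
\]
where symbols with an index out of range are zero. Throughout, $f=\sum_{m=0}^n\alpha_mz^m$ is a polynomial of degree at most $n$, and $\cA[f]$ is the algebra with the product $\circ=\sum\alpha_m\circ_m$. It is commutative and associative \cite{BMS}. By \cite[Theorem 1]{BMS}, the symmetric solutions of the Frobenius condition
\begin{equation}\label{frob}
Z(a\circ b,c)=Z(a,b\circ c)
\end{equation}
on $\cA^m$ are exactly the forms $Z_m(\psi)$. By \cite[Theorem 2]{BMS}, the form $\sum\alpha_mZ_m(\psi)$, with the same $\psi$ for all $m$, satisfies \eqref{frob} on $\cA[f]$.

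Let $q(z)=z^n+q_1z^{n-1}+\cdots+q_n$, where $q_k=q_k(x)$ are the fields, and let $\partial=d/dx$. The Stäckel pencil and its central extension are spanned by
\begin{equation}\label{P}
P_m=Z_m(q)\,\partial+\tfrac12Z_m(q)_x,\qquad
\hat P^\psi_m=P_m+\e^2Z_m(\psi)\,\partial^3 .
\end{equation}
The first-order extension of \cite{BMS} is included in $P_m$: its leading parameter, assumed non-zero, is scaled to $1$, and the others are absorbed in the $q_k$. We write $P[f]=\sum\alpha_mP_m$, and likewise for other families. With $\mathbf z=(z^{n-1},\ldots,1)$ and $\mathbf y=(y^{n-1},\ldots,1)$, summing geometric progressions gives
\begin{equation}\label{bez}
\mathbf y\,\hat P^\psi[f]\,\mathbf z^T=\frac{f(y)j(z)-f(z)j(y)}{z-y},\qquad
j(z)=\e^2\psi(z)\partial^3+q(z)\partial+\tfrac12q(z)_x .
\end{equation}

Fix disjoint bounded open intervals $I_1,\ldots,I_n$ with union $I$. Let $U$ be the set of polynomials $q(z)$ having one root $\lambda_i$ in each $I_i$. In the separation coordinates $\lambda_i$ the metric of $P[f]$ is $\diag\bigl(f(\lambda_i)/\Delta_i\bigr)$, where $\Delta_i=\prod_{k\neq i}(\lambda_i-\lambda_k)$. Let $\cD$ be the ring of polynomials in the $x$-derivatives of the fields with coefficients in $C^\infty(U)$. It is graded by the number of derivatives, and $\deg\partial=1$.

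\begin{definition}
A \emph{deformation} of the Stäckel pencil is a family of pairwise compatible Poisson operators
\[
\tilde P_m=P_m+\sum_{k\geqslant1}\e^kP_{m,k},\qquad m=0,\ldots,n,
\]
where $P_{m,k}$ is a matrix differential operator over $\cD$, homogeneous of degree $k+1$. It is a \emph{central extension} if all $P_{m,k}$ have constant coefficients in the variables $q_i$. Two deformations are \emph{equivalent} if one Miura transformation $q_i\mapsto q_i+\sum_{k\geqslant1}\e^kF_{i,k}$, with $F_{i,k}\in\cD$ of degree $k$, maps each operator of the first to the corresponding operator of the second.
\end{definition}

Our first result is the converse of the main theorem of \cite{BMS}. It also excludes cocycles of all other orders $\geqslant2$.

\begin{lemma}\label{L1}
The only central extensions of the Stäckel pencil are the families $\hat P^\psi_m$ with $\deg\psi\leqslant n$.
\end{lemma}

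We prove it in the Appendix.

We shall quote two facts about a semisimple pair of Poisson operators of hydrodynamic type. This means a compatible pair whose metrics are $\diag(g^i)$ and $\diag(u^ig^i)$ in coordinates $u^i$ that range over a convex domain disjoint from the diagonals.

\begin{itemize}
\item[(A)] Each central invariant $c_i$ of a deformation of the pair depends on $u^i$ only. Two deformations are equivalent if and only if their central invariants coincide \cite[Corollary 1.10]{DLZ}.
\item[(B)] An evolutionary vector field that preserves both operators of the pair, and whose components are differential polynomials homogeneous of degree $d\geqslant2$, is zero. This is the statement $BH^1_d=0$ in \cite[Section 2]{CKS}.
\end{itemize}

For $(\tilde P_0,\tilde P_1)$ the invariants are
\begin{equation}\label{ci}
c_i=\frac{\Delta_i^2}{3}\Bigl(A_{1,3}^{ii}-\lambda_iA_{0,3}^{ii}
+\sum_{k\neq i}\frac{\Delta_k\,(A_{1,2}^{ki}-\lambda_iA_{0,2}^{ki})^2}{\lambda_k-\lambda_i}\Bigr),
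\end{equation}
where the tensors $A_{m,2}$ and $A_{m,3}$ are the coefficients of $\e\partial^2$ and $\e^2\partial^3$ in $\tilde P_m$, written in the coordinates $\lambda_i$. If $0\in I$, one can make the second metric nondegenerate by passing to $\tilde P_1-a\tilde P_0$, which does not change \eqref{ci}.

\section{Residue forms associated with an arbitrary function}\label{S3}

From now on $\psi\in C^\infty(I)$ is arbitrary. Since $I$ has $n$ components, $\psi$ amounts to $n$ independent functions of one variable.

Let $\cR_+$ be defined like $\cD$, but with coefficients smooth in $(q,z)\in U\times I$, and put $\cR=\cR_+[1/q(z)]$. Let $\cR_-$ be the $\cD$-span of the functions $(z-\lambda_i)^{-k}$, $k\geqslant1$. Its elements are rational in $z$ and vanish at infinity, so they can also be evaluated outside $I$. Taylor's formula at $z=\lambda_i$ gives
\[
\cR=\cR_+\oplus\cR_-,\qquad F=F_++F_- .
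\]
We denote by $\Res F\in\cD$ the sum of the residues of $F_-$ at $\lambda_1,\ldots,\lambda_n$. Both summands are closed under products, under $\partial$, and under partial derivatives with respect to the jet variables at fixed $z$. These derivations commute with $\Res$.

We apply the projections and $\Res$ coefficientwise to pseudo-differential operators and to power series in $\e$. We say that such an object is \emph{over} $\cR_\pm$, or over $\cD$, if its coefficients lie there. A prime denotes the Fréchet derivative with respect to the fields, a star the formal adjoint, and a dot the derivative of a function of one variable.

The basic object is the solution of
\begin{equation}\label{W}
W=q(z)-\e^2\bigl(\psi(z)\,S\bigr)_-,\qquad
S=\frac{W_{xx}}{W}-\frac54\frac{W_x^2}{W^2}.
\end{equation}
The coefficient of $\e^{2k}$ on the right involves only lower coefficients of $W$. Hence \eqref{W} has a unique solution $W=q(z)+\sum_{k\geqslant1}\e^{2k}W_k$, and $W_k\in\cR_-$ has degree $2k$.

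\begin{example}\label{E1}
For $n=1$ and $q(z)=z-u$,
\[
W=z-u+\e^2\left(\frac{\psi(u)u_{xx}+\frac54\dot\psi(u)u_x^2}{z-u}+\frac{5\psi(u)u_x^2}{4(z-u)^2}\right)+O(\e^4).
\]
\end{example}

Put
\[
Q=W+\e^2\psi S,\qquad v=\frac{W_x}{2W},\qquad \nabla=\partial+v,\qquad L=W^{-1}W',\qquad Y=\nabla^{-1}L .
\]
By \eqref{W}, $Q$ is over $\cR_+$. The function $v$ and the rows of operators $L$ and $Y$ are over $\cR_-$, because $W_x$ and $W'$ are $O(z^{n-1})$ at infinity. Introduce also
\[
N=W+\e^2\psi\,(\partial-v)\partial,\qquad J=\e^2\psi\,\partial^3+Q\partial+\tfrac12Q_x .
\]
We have $S=2v_x-v^2$, $v'=\frac12\partial L$ and $(\partial-v)\partial(\partial+v)=\partial^3+S\partial+\frac12S_x$. Therefore
\begin{equation}\label{id}
J=N\nabla,\qquad Q'=NL=JY,\qquad N^*=W+\e^2\psi\,\partial\nabla .
\end{equation}
Both $J$ and $Q'$ are over $\cR_+$.

\begin{definition}
The \emph{residue form} of $g\in C^\infty(I)$ is the $n\times n$ pseudo-differential operator
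\begin{equation}\label{Om}
\Omega[g]=\Res\Bigl(g\,L^*\bigl(W\nabla^{-1}+\e^2\psi\,\partial\bigr)L\Bigr)=\Res\bigl(g\,Q'^*\,Y\bigr).
\end{equation}
\end{definition}

The two expressions agree by \eqref{id}. The operator $\Omega[g]$ is skew-adjoint, since $(\partial-v)W=W\nabla$.

We shall also use changes of fields of Miura type whose leading term is any diffeomorphism. They act on coefficients by Taylor expansion in $\e$, so they respect the splitting of $\cR$. If $M$ is the Fréchet derivative of such a change, then $M^{-1}$ is a series of differential operators, and $L$ is replaced by $LM^{-1}$. Thus $\Omega[g]$ transforms as a two-form, and \eqref{id}, \eqref{Om} hold in any variables.

The next lemma solves the linearization of \eqref{W}.

\begin{lemma}\label{L2}
Let $\chi$ be a function, or a pseudo-differential operator, over $\cR_-$ with $(N\chi)_-=0$. Then $\chi=LT$ for a unique column $T$ of functions, respectively operators, over $\cD$.
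\end{lemma}

\begin{proof}
At $\e=0$ we have $N=q(z)$ and $L=q(z)^{-1}\mathbf z$. The coefficients of $q(z)\chi|_{\e=0}$ are rational, have no poles and are $O(z^{n-1})$. Hence $q(z)\chi|_{\e=0}=\mathbf zT_0$ for a unique $T_0$ over $\cD$. The difference $\chi-LT_0$ is divisible by $\e$, and it satisfies the hypothesis because $NL=Q'$. Induction on the power of $\e$ gives existence and uniqueness.
\end{proof}

\begin{lemma}\label{L3}
For every $g\in C^\infty(I)$ there is a unique matrix operator $R[g]$ over $\cD$ with $(gY)_-=YR[g]$. The map $g\mapsto R[g]$ is a homomorphism of unital algebras, and $\Omega[g]=\Omega[1]R[g]$.
\end{lemma}

\begin{proof}
The row $\chi=\nabla(gY)_-$ is over $\cR_-$, and $N\chi=gQ'-J(gY)_+$ is over $\cR_+$. Lemma \ref{L2} yields $R[g]$. Linearity in $g$ and $R[1]=1$ are clear. Next,
\[
YR[gh]=\bigl(g\,(hY)_-\bigr)_-=(gY)_-R[h]=YR[g]R[h].
\]
Finally, $Q'^*$ is over $\cR_+$, so $\Omega[g]=\Res\bigl(Q'^*(gY)_-\bigr)=\Omega[1]R[g]$.
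\end{proof}

For polynomials of low degree, the residue forms invert the central extensions.

\begin{lemma}\label{L4}
Let $\psi$ be a polynomial of degree at most $n$. Then $Q=z^n+Q_1z^{n-1}+\cdots+Q_n$, and $q_i\mapsto Q_i$ is a Miura transformation. If $f$ has no zeros in $I$, then in the variables $Q_i$ the form $\Omega[1/f]$ is the inverse of $\hat P^\psi[f]$, written with $Q$ in place of $q$.
\end{lemma}

\begin{proof}
The series $Q=q(z)+\e^2(\psi S)_+$ is rational in $z$, has no poles and equals $z^n+O(z^{n-1})$. This proves the first claim. In the new variables $Q'=JY=\mathbf z$, and $J$ is the operator $j$ of \eqref{bez}. For $y>\sup I$ we get
\[
\mathbf y\,\hat P^\psi[f]\,\Omega[1/f]
=\Res\frac{f(y)\,\mathbf z}{(z-y)f(z)}+J(y)\Res\frac{Y(z)}{y-z}
=0+J(y)Y(y)=\mathbf y .
\]
So $\hat P^\psi[f]\,\Omega[1/f]=1$. Taking adjoints gives the product in the other order.
\end{proof}

\section{Deformations of the Stäckel pencil}\label{S4}

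Setting $\e=0$ has the same effect as setting $\psi=0$. By Lemma \ref{L4}, $\Omega[1]=P_0^{-1}+O(\e^2)$, so $\Omega[1]$ is invertible for every $\psi$. Define
\begin{equation}\label{main}
P^\psi_m=\Omega[1]^{-1}\,\Omega[z^m]\,\Omega[1]^{-1},\qquad m=0,\ldots,n .
\end{equation}
Lemma \ref{L3} gives $P^\psi[f]=R[f]\,\Omega[1]^{-1}$, and hence
\begin{equation}\label{inv}
P^\psi[f]=\Omega[1/f]^{-1}\qquad\text{if $f$ has no zeros in $I$.}
\end{equation}
The left-hand side of \eqref{inv} is linear in $f$, and the right-hand side turns out to be the inverse of a closed two-form. This is the mechanism behind the following theorem.

\begin{theorem}\label{T1}
For every $\psi\in C^\infty(I)$ the operators \eqref{main} form a deformation of the Stäckel pencil. In particular they are differential at every order in $\e$, Poisson and pairwise compatible. The central invariants of $(P_0^\psi,P_1^\psi)$ are $c_i=-\frac13\psi(\lambda_i)$.
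\end{theorem}

The proof, given in the Appendix, uses no cohomological existence theorem.

\begin{remark}
The operators can be computed as $P^\psi_m=R[z]^mP_0^\psi$. Expand at $z=\infty$:
\begin{equation}\label{exp}
W=z^n+\sum_{k\geqslant1}q_kz^{n-k},\qquad
W^{1/2}=z^{n/2}\sum_{r\geqslant0}h_rz^{-r},\qquad
W^{-1/2}=z^{-n/2}\sum_{r\geqslant0}\beta_rz^{-r}.
\end{equation}
Here $q_1,\ldots,q_n$ are the fields and $q_{n+1}=\Res W$. Applying $W\nabla$ to $YR[z]=zY-\partial^{-1}q_1'$ shows that the $k$-th row of $R[z]$ is
\[
q_{k+1}'-\bigl(q_k+\tfrac12(q_k)_x\partial^{-1}\bigr)q_1' .
\]
Moreover, $\Res(L^*W\nabla^{-1}L)=4\sum_{r=1}^nh_r'^*\partial^{-1}h_{n+1-r}'$ does not depend on $\e$, so
\[
P_0^\psi=\bigl(1+\e^2P_0\Res(\psi L^*\partial L)\bigr)^{-1}P_0 .
\]
\end{remark}

\begin{example}
In the setting of Example \ref{E1} these formulas give, for $m=0,1$,
\[
P^\psi_m=P_m-\e^2\,\partial\bigl(\gamma_m\partial+\tfrac12(\gamma_m)_x\bigr)\partial+O(\e^4),\qquad
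\gamma_m=\frac{d}{du}\bigl(u^m\psi(u)\bigr).
\]
\end{example}

Fact (A) controls only two operators. The remaining ones are controlled by a rigidity property of the pencil. Here $[\cdot,\cdot]$ is the Schouten bracket.

\begin{lemma}\label{L5}
Let $n\geqslant2$, and let $D$ be a skew-adjoint matrix differential operator over $\cD$, homogeneous of degree $d\geqslant2$. If $[P_m,D]=0$ for $m=0,1,2$, then $D=0$.
\end{lemma}

We can now state the main result.

\begin{theorem}\label{T2}
Let $n\geqslant1$.
\begin{enumerate}
\item[(i)] Every deformation of the Stäckel pencil on $U$ is equivalent to $(P_0^\psi,\ldots,P_n^\psi)$ for exactly one $\psi\in C^\infty(I)$.
\item[(ii)] The class of $\psi$ contains a deformation with coefficients polynomial in the fields $q_i$ and their derivatives if and only if $\psi$ is a polynomial, of any degree. In that case \eqref{main} is such a deformation, and so it is defined on all of $\mathbb R^n$.
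\item[(iii)] The class of $\psi$ contains a central extension if and only if $\psi$ is a polynomial of degree at most $n$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{C1}
Every deformation of the pair $(P_0,P_1)$ extends in exactly one way to a deformation of all $n+1$ operators.
\end{corollary}

These three statements are also proved in the Appendix.

\section{Multi-Hamiltonian hierarchies}\label{S5}

Each of the pencils \eqref{main} generates an evolutionary hierarchy.

\subsection{The hierarchy of an arbitrary function}

Using \eqref{exp}, put $H_r=-4\int h_r\,dx$ and $B_r=\sum_{k=0}^r\beta_kz^{r-k}$. We write $\delta$ for the variational gradient and $\mathbf q=(q_1,\ldots,q_n)^T$.

\begin{theorem}\label{T3}
For every $\psi\in C^\infty(I)$ and $r\geqslant0$, the equation
\begin{equation}\label{flows}
W_{t_r}=2W(B_r)_x+W_xB_r
\end{equation}
is equivalent to the $(n+1)$-Hamiltonian system
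\[
\mathbf q_{t_r}=\mathbf K_r=P^\psi_m\,\delta H_{n+1+r-m},\qquad m=0,\ldots,n .
\]
The functionals $H_r$ are in involution with respect to every $P_m^\psi$, and the flows commute.
\end{theorem}

See the Appendix for the proof.

\subsection{The first nontrivial flow}

We have $\mathbf K_0=\mathbf q_x$ and $B_1=z-\frac12q_1$, so the flow $\mathbf K_1$ reads
\begin{equation}\label{K1}
(q_k)_t=(q_{k+1})_x-q_k(q_1)_x-\tfrac12q_1(q_k)_x,\qquad k=1,\ldots,n .
\end{equation}
All the dispersion is carried by $q_{n+1}=-\e^2\Res(\psi S)$. Since $2v=-\sum_i(\lambda_i)_x/(z-\lambda_i)+O(\e^2)$,
\[
q_{n+1}=\e^2\Bigl(\partial\sum_i\psi(\lambda_i)(\lambda_i)_x
+\frac14\sum_{i,k}\frac{\psi(\lambda_i)-\psi(\lambda_k)}{\lambda_i-\lambda_k}(\lambda_i)_x(\lambda_k)_x\Bigr)+O(\e^4),
\]
where the quotient means $\dot\psi(\lambda_i)$ for $k=i$. For constant $\psi$ one has exactly $q_{n+1}=-\e^2\psi\,(q_1)_{xx}$, and \eqref{K1} is a coupled KdV system. For $n=1$ and $\psi=z$ it is the Camassa-Holm equation $\mu_t=\mu u_x+\frac12u\mu_x$, with $u=-q_1$ and $\mu=u+\e^2u_{xx}$.

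\begin{example}
For $n=2$ the first monomial beyond the central extensions is $\psi=z^3$. It gives a tri-Hamiltonian system \eqref{K1} with
\[
q_3=\e^2\Bigl[\bigl(\tfrac14q_1^4-q_1^2q_2+\tfrac12q_2^2\bigr)_{xx}
+\tfrac12(q_1)_x\bigl(\tfrac13q_1^3-q_1q_2\bigr)_x
+\tfrac14\bigl(q_1(q_1)_x-(q_2)_x\bigr)^2\Bigr]+O(\e^4).
\]
\end{example}

\begin{example}
Let $n=2$ and let $\psi$ equal a constant $\kappa_i$ on $I_i$. Then
\[
q_3=\e^2\Bigl[\kappa_1(\lambda_1)_{xx}+\kappa_2(\lambda_2)_{xx}
+\frac{\kappa_1-\kappa_2}{2(\lambda_1-\lambda_2)}(\lambda_1)_x(\lambda_2)_x\Bigr]+O(\e^4).
\]
For $\kappa_1=\kappa_2\neq0$ this is the Kaup-Boussinesq system. For $\kappa_1\neq\kappa_2$ the system is still tri-Hamiltonian, but by Theorem \ref{T2} its pencil is not equivalent to any polynomial deformation.
\end{example}

\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\section{Appendix}

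\subsection*{Proof of Lemma \ref{L1}}

Write $\tilde P[f]=P[f]+\sum_{k\geqslant2}\e^{k-1}Z^{(k)}[f]\,\partial^k$ with constant matrices $Z^{(k)}[f]$. This operator is Poisson exactly when each form $\int Z^{(k)}[f](a,\partial^kb)\,dx$ is a $2$-cocycle for the bracket $a_x\circ b-b_x\circ a$ on $\cA[f]$-valued functions \cite{BN}. On Fourier modes with $p_1+p_2+p_3=0$ the cocycle condition is
\[
\tau_1(p_2-p_3)p_1^k+\tau_2(p_3-p_1)p_2^k+\tau_3(p_1-p_2)p_3^k=0,
\]
where $\tau_1=Z^{(k)}[f](b\circ c,a)$ and $\tau_2,\tau_3$ are obtained by permuting $a,b,c$ cyclically.

The choice $(1,-1,0)$ gives $\tau_1=(-1)^{k+1}\tau_2$, and its cyclic shifts give the cyclically shifted relations. For even $k$ all $\tau_i$ therefore vanish. For odd $k$ they are equal, and the choice $(1,2,-3)$ gives $(3^k-2^{k+2}+5)\tau_1=0$, so they vanish if $k\geqslant5$. Thus for $k\neq3$ the form $Z^{(k)}[f]$ annihilates all products. Products span $\cA[z^n]$, which has the unit $-e^1$, and hence they span $\cA[f]$ for all $f$ near $z^n$. By linearity in $f$, $Z^{(k)}=0$.

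For $k=3$ we are left with \eqref{frob}, so $Z^{(3)}[z^m]=Z_m(\psi^{(m)})$ for some polynomials $\psi^{(m)}$. Define $\psi$ by $\psi_s=\psi^{(0)}_s$ for $s<n$ and $\psi_n=\psi^{(1)}_n$, and put $V_m=Z_m(\psi^{(m)}-\psi)$. Then $\sum\alpha_mV_m$ satisfies \eqref{frob} on $\cA[f]$, we have $V_0=0$, and the last row of $V_1$ vanishes.

The coefficient of $\alpha_0\alpha_m$ in \eqref{frob} shows that $V_m$ satisfies \eqref{frob} on $\cA^0$. So $V_m$ has the form $Z_0(\cdot)$ and is determined by its last row. In particular $V_1=0$. The coefficient of $\alpha_1\alpha_m$ now shows that $V_m$ has the form $Z_1(\cdot)$, whence $V_m^{ni}=0$ for $i<n$. For $m\geqslant2$ also $V_m^{nn}=0$, because $n+m-1>n$. Hence all $V_m$ vanish. \qed

\subsection*{Proof of Theorem \ref{T1}}

Call $f$ \emph{admissible} if it has degree $n$ and distinct real roots $a_1,\ldots,a_n>\sup I$. Admissible polynomials form a non-empty open set. The conditions that $P^\psi[f]$ be differential and have leading term $P[f]$ are linear in $f$, and the Jacobi identity is quadratic in $f$. It is therefore enough to check them for admissible $f$.

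The leading term is given by \eqref{inv} and Lemma \ref{L4} with $\psi=0$. If we set $\deg\e=-1$, then $W$ and $L$ have degree $0$ and $\Omega[g]$ has degree $-1$. So $P^\psi[f]$ has degree $1$, as required. It is skew-adjoint and even in $\e$.

\medskip\noindent\emph{Locality.}
Take $w_k=\sqrt{W(a_k)}$, $k=1,\ldots,n$, as new fields. This is allowed, since $q(a_k)>0$ and a monic polynomial of degree $n$ is determined by its values at the $a_k$. Let $\mathbf e_k$ be the $k$-th unit row. At $z=a_k$ we have, in the new variables,
\[
L=2w_k^{-1}\mathbf e_k,\qquad \nabla=w_k^{-1}\partial\, w_k,\qquad
L^*W\nabla^{-1}L=4\,\mathbf e_k^T\partial^{-1}\mathbf e_k .
\]
The coefficients of $f^{-1}L^*W\nabla^{-1}L$ are rational in $z$, have poles only at the $\lambda_i$ and $a_k$, and are $O(z^{-2})$ at infinity. So their $\Res$ is minus the sum of the residues at the $a_k$. This gives
\[
\Omega[1/f]=E^{-1}+\e^2\Sigma,\qquad
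E=-\tfrac14\diag\bigl(\dot f(a_k)\bigr)\partial,\qquad
\Sigma=\Res\Bigl(\frac{\psi}{f}L^*\partial L\Bigr).
\]
Both $E$ and $\Sigma$ are differential, and hence so is
\begin{equation}\label{geo}
P^\psi[f]=(1+\e^2E\Sigma)^{-1}E=\sum_{k\geqslant0}(-\e^2E\Sigma)^kE .
\end{equation}

\medskip\noindent\emph{Jacobi identity.}
We stay in the variables $w_k$ and write $P=P^\psi[f]$. Let $\partial_X$ differentiate the coefficients of an operator along the evolutionary field $X$. By the standard criterion \cite[Section 7.1]{O}, $P$ is Poisson if the cyclic sum of $\int\xi_1^T(\partial_{P\xi_2}P)\xi_3\,dx$ vanishes for all covectors $\xi_1,\xi_2,\xi_3$.

Since $E$ has constant coefficients, $\partial_XP=-\e^2P(\partial_X\Sigma)P$. Put $X_i=P\xi_i$, $\ell_i=LX_i$ and $\ell_{ik}=(\partial_{X_i}L)X_k$. Then $\ell_{ik}=\ell_{ki}$, because $L$ is the Fréchet derivative of $\log|W|$. Integrating by parts,
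\[
\int\xi_1^T(\partial_{X_2}P)\xi_3\,dx
=\e^2\!\int X_1^T(\partial_{X_2}\Sigma)X_3\,dx
=\e^2\!\int\Res\Bigl(\frac\psi f\bigl(\ell_{12}\,\partial\ell_3-\ell_{23}\,\partial\ell_1\bigr)\Bigr)dx .
\]
The cyclic sum of the last expression is zero.

\medskip\noindent\emph{Central invariants.}
We now use the coordinates $\lambda_i$. Let a bar denote the result of setting all $x$-derivatives of the fields to zero and replacing $\partial$ by a number $p$. This operation is multiplicative and commutes with the projections.

At $\e=0$ the entries of $\bar Y$ are $-p^{-1}(z-\lambda_i)^{-1}$, so $\bar R[g]=\diag\bigl(g(\lambda_i)\bigr)+O(\e^2)$. Write $\bar R[z]=\diag(\lambda_i)+\e^2p^2\rho+O(\e^4)$. We have $\bar J=p\,\bigl(q(z)+\e^2p^2\psi(z)\bigr)$ and $(\bar J\bar Y)_-=0$. The entries of $\bar Y$ are linearly independent, so Lemma \ref{L3} gives
\[
q\bigl(\bar R[z]\bigr)+\e^2p^2\bar R[\psi]=0 .
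\]
The diagonal entries at order $\e^2$ read $\Delta_i\rho_{ii}+\psi(\lambda_i)=0$. From $P_1^\psi=R[z]P_0^\psi$ we then obtain
\[
A^{ii}_{1,3}-\lambda_iA^{ii}_{0,3}=\frac{\rho_{ii}}{\Delta_i}=-\frac{\psi(\lambda_i)}{\Delta_i^2}.
\]
As $A_{m,2}=0$, formula \eqref{ci} gives $c_i=-\frac13\psi(\lambda_i)$. \qed

\subsection*{Proof of Lemma \ref{L5}}

For $a>\sup I$ let $C=2\int\sqrt{q(a)}\,dx$. Its gradient is $q(a)^{-1/2}\mathbf z^T|_{z=a}$, and at $\e=0$ the operator $j(a)$ annihilates $q(a)^{-1/2}$. By \eqref{bez}, $C$ is a Casimir of $P[f]$ whenever $f(a)=0$.

In particular, $C$ is a common Casimir of $P[z-a]$ and $P[(z-a)^2]$. These operators form a semisimple pair with $u^i=\lambda_i-a$, and both have zero Schouten bracket with $D$. By the graded Jacobi identity the field $D\,\delta C$ preserves both. It has degree $d\geqslant2$, so it vanishes by (B).

Suppose that $D\neq0$. In the coordinates $\lambda_i$ write $D=\sum_{s=0}^{\nu}D_s\partial^s$ with $D_\nu\neq0$. Since $\delta C/\delta\lambda_k=-\sqrt{q(a)}/(a-\lambda_k)$, the equation $D\,\delta C=0$ becomes
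\[
\sum_{k=1}^n\sum_{s=0}^{\nu}D_s^{ik}\Bigl(\partial-\frac12\sum_{l=1}^n\frac{(\lambda_l)_x}{a-\lambda_l}\Bigr)^{s}\frac1{a-\lambda_k}=0 .
\]
The left-hand side is rational in $a$ and vanishes for all large $a$, hence identically. At $a=\lambda_l$, the term with indices $(k,s)$ has a pole of order at most $s$ if $k\neq l$, and at most $s+1$ if $k=l$. The coefficient of $(a-\lambda_l)^{-\nu-1}$ is therefore
\[
D_\nu^{il}\,\bigl((\lambda_l)_x\bigr)^{\nu}\prod_{r=1}^{\nu}\bigl(r-\tfrac12\bigr).
\]
It vanishes for all $i$ and $l$, which contradicts $D_\nu\neq0$. \qed

\subsection*{Proof of Theorem \ref{T2} and Corollary \ref{C1}}

We first show that two deformations $\tilde P_m$ and $\check P_m$ that agree for $m=0,1$ are equal. If not, let $m\geqslant2$ be the smallest index at which they differ, and write $\tilde P_m-\check P_m=\e^kD+O(\e^{k+1})$ with $D\neq0$ of degree $k+1\geqslant2$. For $l<m$, compatibility with $\tilde P_l=\check P_l$ gives $[P_l,D]=0$. The Jacobi identities for $\tilde P_m$ and $\check P_m$ give $[P_m,D]=0$. Thus $[P_l,D]=0$ for $l=0,1,2$, contrary to Lemma \ref{L5}.

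Now take any deformation of $(P_0,P_1)$, with central invariants $c_i$, and define $\psi=-3c_i$ on $I_i$. By Theorem \ref{T1} and (A), a Miura transformation maps it to $(P_0^\psi,P_1^\psi)$, and no other $\psi$ has this property. Pulling back $P_2^\psi,\ldots,P_n^\psi$ extends the given pair. By the previous paragraph this is the only extension. This proves (i) and Corollary \ref{C1}.

For (ii), let $\psi$ be a polynomial, and consider the ring generated by the $q_i$, their derivatives, $z$ and $1/q(z)$. Division with remainder by powers of the monic polynomial $q(z)$ shows that $(\cdot)_-$ preserves this ring, and that $\Res$ maps it to polynomials in the $q_i$ and their derivatives. So all $\Omega[z^m]$ have polynomial coefficients. Writing $\Omega[1]=P_0^{-1}+\e^2\Theta$, we see that $\Omega[1]^{-1}=\sum_k(-\e^2P_0\Theta)^kP_0$ has polynomial coefficients too. Hence so does \eqref{main}.

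Conversely, consider a deformation with polynomial coefficients. We have $\partial\lambda_i/\partial q_k=-\lambda_i^{n-k}/\Delta_i$. So \eqref{ci} is a rational function of $\lambda_1,\ldots,\lambda_n$ with poles at most on the diagonals, and permuting the $\lambda_i$ permutes the $c_i$. By (A), $c_i$ depends on $\lambda_i$ alone, so it has no poles. It is thus a polynomial, and the same one for all $i$.

Part (iii) follows from (i) and Lemmas \ref{L1} and \ref{L4}. \qed

\subsection*{Proof of Theorem \ref{T3}}

For $a>\sup I$ put
\[
C_a=2\int\sqrt{W(a)}\,dx,\qquad b(z)=\frac1{(z-a)\sqrt{W(a)}},
\]
so that $\delta C_a=L(a)^*\sqrt{W(a)}$. The function $b$ is over $\cR_+$, and therefore so is $N\nabla b=Jb$. The function $\nabla b=\bigl(v(z)-v(a)\bigr)b$ has no pole at $z=a$ and is over $\cR_-$. By Lemma \ref{L2} there is a unique vector field $X_a$ with $LX_a=\nabla b$. We claim that
\begin{equation}\label{len}
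P^\psi[f]\,\delta C_a=f(a)X_a .
\end{equation}

By linearity we may take $f$ admissible with $f(a)\neq0$, and use the variables $w_k$. Since $Q'^*b$ is over $\cR_+$, the identities \eqref{id} give
\[
0=\Res\bigl(f^{-1}Q'^*b\bigr)=\Res\bigl(f^{-1}L^*(Wb)\bigr)+\e^2\Sigma X_a .
\]
The expression $f^{-1}L^*(Wb)$ is rational in $z$ and is $O(z^{-2})$. Passing to its residues at $a$ and at the $a_k$, we find
\[
\frac{\delta C_a}{f(a)}=\zeta+\e^2\Sigma X_a,\qquad \zeta_k=-\frac{2w_kb(a_k)}{\dot f(a_k)} .
\]
Evaluating $LX_a=\nabla b$ at $z=a_k$ gives $(X_a)_k=\frac12\bigl(w_kb(a_k)\bigr)_x=(E\zeta)_k$. Hence $E\,\delta C_a=f(a)(1+\e^2E\Sigma)X_a$, and \eqref{len} follows from \eqref{geo}.

Now expand at $a=\infty$:
\[
C_a=-\tfrac12a^{n/2}\sum_{r\geqslant0}H_ra^{-r},\qquad
b=-a^{-n/2-1}\sum_{r\geqslant0}B_ra^{-r}.
\]
Since $L$ is injective on vector fields, $X_a=P_0^\psi\delta C_a$ expands as $-\frac12a^{-n/2-1}\sum_{r\geqslant0}\mathbf K_ra^{-r}$, where $L\mathbf K_r=2\nabla B_r$. For the same reason \eqref{flows}, which reads $L\mathbf q_{t_r}=2\nabla B_r$, is equivalent to $\mathbf q_{t_r}=\mathbf K_r$. Comparing powers of $a$ in \eqref{len} with $f=z^m$ gives $\mathbf K_r=P^\psi_m\delta H_{n+1+r-m}$.

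Finally, let $\{\cdot,\cdot\}_m$ be the bracket of $P_m^\psi$. By \eqref{len} and skew-symmetry,
\[
\{C_a,C_{\tilde a}\}_m=a^m\{C_a,C_{\tilde a}\}_0=\tilde a^m\{C_a,C_{\tilde a}\}_0 .
\]
The case $m=1$ shows that all these brackets vanish. So the $H_r$ are in involution and their flows commute. \qed

\end{document}
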